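# A short proof of uniform sparse recovery from phase-only measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ng proved that all sparse complex signals can be recovered exactly, up to scale, from the phases of their complex Gaussian measurements. We prove their theorem using one elementary inequality in $\mathbb C^2$ and one net argument. The only results quoted in the proof are Bernstein's inequality and the volume bound for nets. The proof also gives a stronger statement: the dependence on the isometry tolerance improves from $\delta^{-4}$ to $\delta^{-2}$, and $O(s\log(en/s))$ phases suffice for recovery.

## 1. The theorem

Throughout, $C,c>0$ are absolute constants that may change from line to line, and $\|\cdot\|$ is the Euclidean or operator norm. A *standard* complex Gaussian has independent $N(0,1)$ real and imaginary parts. Its modulus has density $\rho e^{-\rho^2/2}$, mean $\kappa=\sqrt{\pi/2}$ and second moment $2$. Put $\operatorname{sign}\xi=\xi/|\xi|$ and $\operatorname{sign}0=0$.

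Let $\Phi\in\mathbb C^{m\times n}$ have independent standard entries. We observe $z=\operatorname{sign}(\Phi x)$ for a signal $x\ne0$. Following [2, 5, 9], for $0<t\le 1$ define the real-linear map
$$
A_zu=\Big(\frac{1}{\kappa m}\operatorname{Re}(z^*\Phi u),\ \ \frac{t}{\sqrt m}\operatorname{Im}\big(\operatorname{diag}(\bar z)\Phi u\big)\Big)\in\mathbb R^{1+m}.
$$

- For real signals, $A_{z,r}$ is its matrix on $\mathbb R^n$, with $t=1$.
- For complex signals, $A_{z,c}$ is its matrix in the coordinates $(\operatorname{Re}u,\operatorname{Im}u)\in\mathbb R^{2n}$, with $t=\sqrt{2/3}$.

*Basis pursuit* minimizes the $\ell_1$ norm of these real coordinates subject to $A_zu=e_1$. The *restricted isometry constant* $\delta_k(A)$ is the supremum of $\big|\|Av\|^2-1\big|$ over real unit vectors $v$ with at most $k$ nonzero entries.

**Theorem.** *Let $1\le s\le n$, $0<\delta\le1$ and*
$$
m\ \ge\ \frac{Cs}{\delta^{2}}\log\frac{en}{\delta s}. \tag{1}
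$$
*With probability at least $1-e^{-c\delta^2m}$, the following hold simultaneously.*

*(a) $\delta_{2s}(A_{z,r})<\delta$ for every nonzero $s$-sparse $x\in\mathbb R^n$.*

*(b) $\delta_{4s}(A_{z,c})<\frac13+\delta$ for every nonzero $s$-sparse $x\in\mathbb C^n$.*

*(c) If $\delta\le\frac1{15}$, then for every $x$ as in (a) or (b), basis pursuit has the unique solution $\kappa m\,x/\|\Phi x\|_1$.*

*In particular, $m\ge Cs\log(en/s)$ phases suffice for uniform exact recovery, up to a positive factor, with probability at least $1-e^{-cm}$.*

### Previous results

Boufounos [2] introduced the linearization and observed exact recovery numerically. Jacques and Feuillen [9] proved exact recovery for one fixed real signal. They asked about uniformity and about complex signals.

Chen and Ng [5, Theorem 1] answered both questions. They proved (a) and (b) under the condition
$$
m\ \ge\ \frac{Cs}{\delta^4}\log\frac{n^2\log(mn)}{\delta^6s}, \tag{2}
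$$
with probability at least $1-c_1e^{-c_2\delta^4m}-2(mn)^{-9}$, and deduced recovery by fixing $\delta$. Their proof runs through ten lemmas (Lemmas 5–14) and five covering arguments. To handle the discontinuity of the phase, they bound the number of small entries of $\Phi x$ uniformly in $x$. They also bound the norms of all submatrices on which those entries could lie.

Chen, Ng and Scarlett [6] extended the isometry statement to arbitrary sets of real signals, in terms of Gaussian width. For fixed $\delta$ this gives the order $s\log(en/s)$, and they note that their results extend to complex signals by the arguments of [5]. They describe their proof as "rather technical and modified from the arguments in" [5]. I know of no other proof of the uniform theorem.

### What is new

The contribution is the proof. Lemma 1 bounds the effect of an *arbitrary* perturbation of a measurement by two terms. The first depends only on the unperturbed measurement and has small mean. The second is a multiple of the squared size of the perturbation.

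Consequently, concentration is needed only at the points of a net. There is no count of small measurements, no bound over subsets of rows, and no bound on the largest entry of $\Phi$. The "parallel" and "orthogonal" parts, treated separately in [5], are handled together.

The Theorem contains [5, Theorem 1]. For $m\ge4$ we have $\log(mn)\ge e^{1/4}$, so the logarithm in (2) is at least $\frac14\log\frac{en}{\delta s}$. Thus (2) implies (1) after adjusting $C$, and our failure probability is smaller. For $m\le3$ the probability bound of [5] is vacuous once $c_1\ge e^{3c_2}$.

(As usual for an isometry tolerance, we take $\delta\le1$. Some such restriction is implicit in [5]: for $m=1$, $s=n$ and $\delta^6=n\log n$, condition (2) is empty while the isometry constant is of order $n$.)

### Tools and credit

We use two textbook facts.

**(B) Bernstein's inequality** [11, §2.8]. If $Y_1,\dots,Y_m$ are independent copies of a real variable $Y$ with $\mathbb Ee^{|Y|/8}\le3$, then for $0<\varepsilon\le1$,
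$$
\mathbb P\Big(\Big|\frac1m\sum_kY_k-\mathbb EY\Big|>\varepsilon\Big)\le2e^{-c\varepsilon^2m}.
$$

**(N) Nets** [11, §4.2]. For $0<r\le1$, the unit sphere of $\mathbb C^d=\mathbb R^{2d}$ contains an $r$-net with at most $(3/r)^{2d}$ points.

Proving restricted isometry by concentration on a net is the method of [1]. Absorbing a discontinuity into an error term of small mean is in the spirit of classical bracketing, and of the continuous approximations used for one-bit and other real nonlinear measurements in [8, 10]. Inequality (4), the moment computation in Section 4 and the choice $t^2=2/3$ appear in [5]. The passage from restricted isometry to recovery is Candès's argument [3]. We prove all of these below.

## 2. An inequality in $\mathbb C^2$

Fix $0<\varepsilon\le\frac12$. For $p=(\xi,\omega)\in\mathbb C^2$, with Euclidean norm $|p|$, define
$$
g(p)=\overline{\operatorname{sign}\xi}\;\omega,\qquad f_1=\operatorname{Re}g,\qquad f_2=(\operatorname{Im}g)^2,
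$$
$$
\mu(p)=\min\Big\{1,\frac{\varepsilon|p|}{|\xi|}\Big\},\qquad R(p)=(1+|p|^2)\,\mu(p),
$$
where $\mu(p)=1$ if $\xi=0$. Since $|g(p)|\le|p|$ and $\varepsilon\le\mu\le1$,
$$
|f_1(p)|,\ f_2(p),\ R(p)\ \le\ 1+|p|^2,\qquad\qquad R(p)\ge\varepsilon(1+|p|^2). \tag{3}
$$

**Lemma 1.** *For $f\in\{f_1,f_2\}$ and all $p,q\in\mathbb C^2$,*
$$
|f(q)-f(p)|\ \le\ 9R(p)+4\varepsilon^{-3}|q-p|^2 .
$$

*Proof.* Write $p=(\xi,\omega)$, $q=(\xi',\omega')$ and $\Delta=|q-p|$.

*Case $\Delta\le\varepsilon|p|$.* Here $|g(p)|+|g(q)|\le3|p|$. If $\xi\neq0$, the identity
$$
|\xi|(\operatorname{sign}\xi-\operatorname{sign}\xi')=(\xi-\xi')+(|\xi'|-|\xi|)\operatorname{sign}\xi'
$$
gives
$$
|\operatorname{sign}\xi-\operatorname{sign}\xi'|\le 2|\xi-\xi'|/|\xi|, \tag{4}
$$
and hence $|g(q)-g(p)|\le\Delta+2|\omega|\Delta/|\xi|\le3|p|\Delta/|\xi|$. So, whether or not $\xi=0$,
$$
|g(q)-g(p)|\le3|p|\,\mu(p).
$$
Therefore $f_1$ changes by at most $3|p|\mu(p)$, and $f_2$ by at most $9|p|^2\mu(p)$. Both are at most $9R(p)$.

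*Case $\Delta>\varepsilon|p|$.* Here $|p|\le\Delta/\varepsilon$ and $|q|\le2\Delta/\varepsilon$. So both values of $f_2$ lie in $[0,4\Delta^2/\varepsilon^2]$, and
$$
|f_1(q)-f_1(p)|\le3\Delta/\varepsilon\le\tfrac32\big(\varepsilon+\Delta^2/\varepsilon^3\big).
$$
Since $R(p)\ge\varepsilon$, the claim follows. ∎

## 3. One net argument

In this section $\Phi$ is an $m\times d$ matrix with independent standard entries. Its rows $a_1,\dots,a_m$ are copies of a random row $a$. For a function $F$ of $a$, write $\widehat{\mathbb E}F=\frac1m\sum_kF(a_k)$.

**Lemma 2.** *With probability at least $1-6\varepsilon^{-16d}e^{-c\varepsilon^2m}$, for all unit vectors $x,u\in\mathbb C^d$ and $f\in\{f_1,f_2\}$,*
$$
\big|\widehat{\mathbb E}f(ax,au)-\mathbb Ef(ax,au)\big|\le C\varepsilon. \tag{5}
$$

*Proof.* **A fixed pair.** Let $x_0,u_0$ be unit vectors and $p=(\xi,\omega)=(ax_0,au_0)$. Both coordinates are standard, so Cauchy–Schwarz gives $\mathbb Ee^{|p|^2/8}\le\mathbb Ee^{|\xi|^2/4}=2$. By (3), fact (B) applies to each of $f_1(p)$, $f_2(p)$ and $R(p)$.

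Moreover, $\mathbb E|\xi|^{-3/2}=\int_0^\infty\rho^{-1/2}e^{-\rho^2/2}\,d\rho<\infty$. So Hölder's inequality gives
$$
\mathbb ER(p)\le\varepsilon\,\big\|(1+|p|^2)|p|\big\|_{L^3}\,\big\|1/\xi\big\|_{L^{3/2}}\le C\varepsilon. \tag{6}
$$

**Pairs in a net.** By (N), the unit sphere has an $\varepsilon^2$-net $\mathcal N$ with $|\mathcal N|\le(3/\varepsilon^2)^{2d}\le\varepsilon^{-8d}$. By (B), (6) and a union bound, with the stated probability every pair $x_0,u_0\in\mathcal N$ satisfies
$$
\big|\widehat{\mathbb E}f_j(p)-\mathbb Ef_j(p)\big|\le\varepsilon\quad(j=1,2),\qquad\widehat{\mathbb E}R(p)\le C\varepsilon. \tag{7}
$$

Assume this event. Since $R(p)\ge\varepsilon|ax_0|^2$, the last bound gives $\|\Phi x_0\|\le C\sqrt m$ for all $x_0\in\mathcal N$. Hence $\|\Phi\|\le C\sqrt m+\varepsilon^2\|\Phi\|$, and so $\|\Phi\|^2\le Cm$.

**All pairs.** Given unit vectors $x,u$, choose $x_0,u_0\in\mathcal N$ within distance $\varepsilon^2$ of them. Put $p=(ax_0,au_0)$ and $q=(ax,au)$. Then
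$$
\mathbb E|q-p|^2\le4\varepsilon^4,\qquad
\widehat{\mathbb E}|q-p|^2=\frac{\|\Phi(x-x_0)\|^2+\|\Phi(u-u_0)\|^2}{m}\le C\varepsilon^4. \tag{8}
$$
Average Lemma 1 under $\mathbb E$ and under $\widehat{\mathbb E}$. By (6)–(8),
$$
\mathbb E|f(q)-f(p)|\le C\varepsilon,\qquad\widehat{\mathbb E}|f(q)-f(p)|\le C\varepsilon .
$$
Together with the first bound in (7), this proves (5). ∎

## 4. Proof of the Theorem

**Supports.** We may assume $\|x\|=1$, since $z$ is unchanged by positive scaling. Every unit test vector in (a) or (b) corresponds to a $4s$-sparse unit vector $u\in\mathbb C^n$. So $x$ and $u$ are supported in a common set of size $d=\min\{5s,n\}$.

Apply Lemma 2 to each of the $\binom nd\le(en/s)^{5s}$ sets of $d$ columns. Take $\varepsilon=\delta/C_0$, where $C_0\ge2$ is an absolute constant fixed below. Then (5) holds for all these pairs $x,u$, except with probability at most
$$
6\,(en/s)^{5s}\,\varepsilon^{-80s}\,e^{-c\varepsilon^2m}.
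$$
If the constant in (1) is large enough in terms of $C_0$, this is at most $e^{-c\varepsilon^2m/2}$, as required.

**Moments.** Write $u=\alpha x+v$, where $\alpha=x^*u$ and $x^*v=0$. Then
$$
g(ax,au)=\alpha|ax|+\overline{\operatorname{sign}(ax)}\;av .
$$
By unitary invariance, $ax$ and $av$ are independent. Conditionally on $ax$, the last term is therefore $\|v\|$ times a standard complex Gaussian. Since $\|v\|^2=1-|\alpha|^2$,
$$
\mathbb Ef_1(ax,au)=\kappa\operatorname{Re}\alpha,\qquad
\mathbb Ef_2(ax,au)=2(\operatorname{Im}\alpha)^2+1-|\alpha|^2 .
$$

**Parts (a) and (b).** By definition,
$$
\|A_zu\|^2=\kappa^{-2}\big(\widehat{\mathbb E}f_1(ax,au)\big)^2+t^2\,\widehat{\mathbb E}f_2(ax,au).
$$
Put
$$
Q_t(\alpha)=t^2+(1-t^2)(\operatorname{Re}\alpha)^2+t^2(\operatorname{Im}\alpha)^2 .
$$
Then (5) and $|\alpha|\le1$ give
$$
\big|\,\|A_zu\|^2-Q_t(x^*u)\,\big|\le C\varepsilon<\delta, \tag{9}
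$$
where the last inequality fixes $C_0$.

In the real case $\alpha$ is real and $t=1$, so $Q_t(\alpha)=1$. This proves (a). In the complex case $t^2=\frac23$, so
$$
Q_t(\alpha)=\tfrac23+\tfrac13(\operatorname{Re}\alpha)^2+\tfrac23(\operatorname{Im}\alpha)^2\in\big[\tfrac23,\tfrac43\big].
$$
This proves (b).

**Part (c).** Let $(A,k)=(A_{z,r},s)$ or $(A_{z,c},2s)$. Since $\delta\le\frac1{15}$, we have $\delta_{2k}(A)<\frac25$. In particular $A\ne0$, so $\Phi x\ne0$. Let $y$ be the real coordinate vector of $\kappa m\,x/\|\Phi x\|_1$. It is $k$-sparse, and $Ay=e_1$ because $\bar z_j(\Phi x)_j=|(\Phi x)_j|$ for all $j$.

The rest is the standard argument of [3]. Let $0\ne h\in\ker A$, and let $h_0$ be its restriction to the support of $y$. Split the remaining entries, in order of decreasing magnitude, into blocks $h_1,h_2,\dots$ of size $k$ (the last may be shorter). Then $h_0+h_1\neq0$, and $\|h_{j+1}\|\le\|h_j\|_1/\sqrt k$ for $j\ge1$. Polarization gives $|\langle Ah_i,Ah_j\rangle|\le\frac25\|h_i\|\|h_j\|$ for $i\ne j$. Therefore
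$$
\tfrac35\|h_0+h_1\|^2\le\|A(h_0+h_1)\|^2
=-\sum_{j\ge2}\langle Ah_0+Ah_1,Ah_j\rangle
\le\tfrac{2\sqrt2}{5}\,\|h_0+h_1\|\,\frac{\|h-h_0\|_1}{\sqrt k}.
$$
Since $2\sqrt2<3$, we get $\|h_0\|_1\le\sqrt k\,\|h_0+h_1\|<\|h-h_0\|_1$. Hence
$$
\|y+h\|_1\ge\|y\|_1-\|h_0\|_1+\|h-h_0\|_1>\|y\|_1 .
$$
So $y$ is the unique minimizer. ∎

## 5. Complement: arbitrary signal sets

This section is not needed for the Theorem. It shows that the same argument gives the Gaussian-width isometry statement of [6], for real and complex signals alike.

For a bounded nonempty set $K\subset\mathbb C^n$, let $w(K)=\mathbb E\sup_{v\in K}\operatorname{Re}(av)$ be its Gaussian width. We use two more standard facts.

- **Sudakov's inequality** [11, §7.4]. The set $K$ contains an $r$-net $\mathcal N$ with $\log|\mathcal N|\le Cw(K)^2/r^2$.
- **Chevet's inequality with Gaussian concentration** ([4, 7]; see [11, §§5.2, 8.7]), applied to the real and imaginary parts of $\Phi v$. If $D$ lies in the ball of radius $r$ about $0$, then $\sup_{v\in D}\|\Phi v\|\le C(r\sqrt m+w(D))$ with probability at least $1-4e^{-m}$.

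**Proposition.** *Let $X,U\subset\mathbb C^n$ be nonempty sets of unit vectors, let $0<\delta\le1$, and let*
$$
m\ge C\delta^{-6}\big(1+w(X)^2+w(U)^2\big).
$$
*With probability at least $1-e^{-c\delta^2m}$, we have $\big|\|A_zu\|^2-Q_t(x^*u)\big|<\delta$ for all $x\in X$ and $u\in U$.*

*Proof.* Take $\varepsilon=\delta/C_0$ and make two changes in the proof of Lemma 2.

First, take $x_0,u_0$ from $\varepsilon^2$-nets of $X$ and $U$. By Sudakov's inequality, the logarithm of the number of pairs is at most $C\varepsilon^{-4}(w(X)^2+w(U)^2)\le c\varepsilon^2m/2$. So (7) fails with probability at most $6e^{-c\varepsilon^2m/2}$.

Second, in place of the bound on $\|\Phi\|$, apply Chevet's inequality to $D=\{v\in K-K:\|v\|\le\varepsilon^2\}$ for $K=X$ and $K=U$. Since $w(D)\le2w(K)\le\varepsilon^2\sqrt m$, this gives (8) except with probability $8e^{-m}$.

Now (5) and (9) follow as before. ∎

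For fixed $\delta$ this matches the sample size in [6]. No improvement in the dependence on $\delta$ is claimed for general sets.
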